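\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HBD}{\overline{H}^{1}_{BD}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CYB}{CYB}
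\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Classification of non-triangular Lie bialgebra structures on absolutely simple Lie algebras.\\ Relations with hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be any field of characteristic $0$. Stolin and Pop computed the twisted Belavin--Drinfeld cohomology of $sl(n,\F)$. We determine it for every absolutely simple Lie algebra over $\F$, split or not, and for every Belavin--Drinfeld $r$-matrix. The answer is given by a group of norm classes and explicit elementary moves on the Dynkin diagram. For split algebras of all types we turn this into a closed formula. The conditions in it involve hermitian forms in types $B$ and $D$, symbols of degree three in types $G_2$, $F_4$, $E_6$, $E_7$, and both in type $E_8$. We also show that the Brauer class which Stolin and Pop attach to a Cremmer--Gervais structure on $sl(3,\F)$ is the class of the Levi factor of the dual Lie algebra. This answers a question they raised.
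\end{abstract}

\section{Introduction}

By the quantization theorem of Etingof and Kazhdan \cite{EK}, quantum groups over a field $k$ of characteristic zero correspond to Lie bialgebras over $k[[\hbar]]$ whose cobracket vanishes modulo $\hbar$. Inverting $\hbar$ leads to Lie bialgebras over a field $\F$ that is not algebraically closed. There the Belavin--Drinfeld classification \cite{BD} is only a first step, because one $r$-matrix over $\Fb$ may give many structures over $\F$, or none.

The classical double of a Lie bialgebra structure on an absolutely simple Lie algebra $\g$ is $\g\otimes\F[x]/(x^2-d)$ for some $d\in\F$. The structure is called triangular if $d=0$, untwisted if $d$ is a nonzero square, and twisted otherwise. The gauge classes of twisted structures belonging to a given $d$ and a given $r$-matrix $r$ form the twisted Belavin--Drinfeld cohomology $\HBD(\g,r)$. Put $\K=\F(\sqrt d)$ and $\cA=\F^*/N_{\K/\F}\K^*$. The main theorem of Stolin and Pop \cite{SP} states that
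\begin{equation}\label{eq:SP}
\HBD(sl(n,\F),r)=\cA^{\,str}
\end{equation}
when the set is non-empty. Here $str$ counts the symmetric strings of the admissible triple that have no middle point.

Over $\mathbb{C}((\hbar))$, twisted cohomologies were introduced and computed for classical algebras by Kadets, Karolinsky, Pop and Stolin \cite{KKPS1,KKPS2}. All split algebras over that field were then treated by Pianzola and Stolin \cite{PS} and by Karolinsky, Pianzola and Stolin \cite{KPS}, using the fact that it has cohomological dimension one. Over $\mathbb{R}$ a complete list is due to Andruskiewitsch and Jancsa \cite{AJ}. Alsaody and Stolin \cite{AS} studied special unitary algebras by means of quaternion algebras, with explicit results over fields of cohomological dimension at most two and over some real function fields. Alsaody and Pianzola \cite{AP} formulated the problem in terms of descent, for split and non-split algebras, and treated the Drinfeld--Jimbo structure over arbitrary fields of characteristic zero. To our knowledge, no explicit counterpart of \eqref{eq:SP} covering all types and all fields has been available.

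In this article we remove the restrictions on the field, the type, the form of $\g$ and the $r$-matrix together. Theorem \ref{thm:general} describes $\HBD(\g,r)$ in all cases. For split $\g$, Theorem \ref{thm:split} gives the closed formula
\[
\HBD(\g,r)=\cA^{\,str}\times\Sigma ,
\]
where $\Sigma$ depends only on the type of $\g$ and on $\K/\F$, and is defined by explicit conditions. In type $A$ the set $\Sigma$ is a point, which gives \eqref{eq:SP}. In the other types it is a subset of a power of $\cA$, and in general not a subgroup. The last section relates our parameters to the dual Lie algebra. Triangular structures, which lead to quasi-Frobenius subalgebras, are not considered.

Our parameters and moves extend the structure constants and rank one changes of torus used by Weisfeiler \cite{We} and Chernousov \cite{Ch} for groups split by a quadratic extension. Here they are needed for groups that are only quasi-split over $\K$. Known splitting criteria for exceptional groups are compared with ours in Remark \ref{rem:known}.

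\section{The classical double and the Belavin--Drinfeld list}

Throughout, $\g$ is an absolutely simple Lie algebra over $\F$, $G$ is its adjoint group, $\Omega$ is the Casimir element of the Killing form, and $\cG=\Gal(\Fb/\F)$. Gauge equivalence means conjugacy under $G(\F)$. For $sl(n,\F)$ this is conjugacy under $GL(n,\F)$, as in \cite{SP}.

We recall some standard facts \cite{ES}. A Lie bialgebra structure on $\g$ is the coboundary $\partial\rho$ of a unique $\rho\in\Lambda^2\g$, and $\CYB(\rho)=-\frac d4\CYB(\Omega)$ for some $d\in\F$. We call $d$ the \emph{discriminant}. The classical double is $\g\otimes\F[x]/(x^2-d)$.

Suppose $d\ne0$, fix $\sqrt d$, and put $\chi(\sigma)=\sigma(\sqrt d)/\sqrt d$ for $\sigma\in\cG$. Setting $R=\rho/\sqrt d+\Omega/2$ identifies the structures of discriminant $d$ with the tensors $R\in\g_{\Fb}\otimes\g_{\Fb}$ such that
\begin{gather}
\CYB(R)=0,\qquad R+R^{21}=\Omega,\label{eq:cyb}\\
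\sigma(R)=R\ \text{ if }\chi(\sigma)=1,\qquad \sigma(R)=R^{21}\ \text{ if }\chi(\sigma)=-1.\label{eq:rat}
\end{gather}
The cobracket is $\sqrt d\,\partial R$. We view tensors as operators, $(x\otimes y)(z)=(y,z)x$, so that $R^{21}=1-R$.

Let $\Gamma$ be the Dynkin diagram. Its vertices label the simple roots of every pair formed by a Borel subalgebra of $\g_{\Fb}$ and a Cartan subalgebra in it, compatibly with conjugation. The group $\cG$ acts on $\Gamma$ by the usual $*$-action $i\mapsto\sigma*i$ \cite{BT}. The opposition involution $s=-w_0$ is central in $\mathrm{Aut}(\Gamma)$.

A \emph{frame} is a system $p=(e_i,f_i)_{i\in\Gamma}$ of Chevalley generators of $\g_{\Fb}$, labelled in this way. It determines a decomposition $\n^-\oplus\h\oplus\n^+$, a maximal torus $T$, simple roots $\alpha_i$ and coroots $h_i=[e_i,f_i]$. The group $G(\Fb)$ acts simply transitively on frames. \emph{Rescaling} $p$ by $u\colon\Gamma\to\Fb^*$ gives the frame $(u_ie_i,u_i^{-1}f_i)$.

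An entry $r$ of the Belavin--Drinfeld list consists of two data. The first is an admissible triple, that is, an isometry $\tau\colon\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ with no periodic points. The second is a matrix $(r_{ij})$ over $\Fb$ such that $r_0=\sum r_{ij}h_i\otimes h_j$ satisfies $r_0+r_0^{21}=\Omega_0$, the Cartan part of $\Omega$, and $(\alpha_{\tau i}\otimes1+1\otimes\alpha_i)r_0=0$ for $i\in\Gamma_1$. A \emph{string} is a maximal sequence $i,\tau i,\tau^2i,\dots$; strings with one element are allowed. The set of strings is denoted by $\Gamma/\tau$.

Given a frame $p$, define nilpotent Lie algebra endomorphisms $\tau_\pm$ of $\n^\pm$ by $\tau_+e_{\tau i}=e_i$ and $\tau_-f_i=f_{\tau i}$ for $i\in\Gamma_1$, the other generators being sent to $0$. In operator form, the Belavin--Drinfeld $r$-matrix $r(p)$ is
\begin{equation}\label{eq:BD}
(1-\tau_+)^{-1}\ \text{ on }\n^+,\qquad r_0\ \text{ on }\h,\qquad 1-(1-\tau_-)^{-1}\ \text{ on }\n^-.
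\end{equation}

\begin{thm}[Belavin--Drinfeld \cite{BD}]
The solutions of \eqref{eq:cyb} are exactly the tensors $r(p)$.
\end{thm}

\begin{lem}\label{lem:rigid}
The tensor $R=r(p)$ determines $\n^\pm$, $\h$ and $\tau_\pm$. One has $r(p)=r'(p')$ if and only if $r=r'$ and $p'$ is a rescaling of $p$ by a function constant on strings.
\end{lem}

\begin{proof}
By \eqref{eq:BD}, the generalized eigenspace of $R$ for the eigenvalue $1$ is the sum of $\n^+$ and a subspace of $\h$. Its set of nilpotent elements is $\n^+$. In the same way the eigenvalue $0$ gives $\n^-$, and $\h$ is the intersection of the two normalizers. Moreover
\begin{equation}\label{eq:tau}
\tau_+=1-R^{-1}\ \text{ on }\n^+,\qquad \tau_-=1-(1-R)^{-1}\ \text{ on }\n^-.
\end{equation}
So if $r(p)=r'(p')$, then $p'$ is a rescaling of $p$ by some $u$. Comparing $r_0$ and the values of $\tau_-$ on generators gives $r=r'$ and $u_{\tau i}=u_i$. The converse is clear.
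\end{proof}

This is the known description of the centralizer of $r$ \cite{KKPS1}. We say that $r(p)$, and the corresponding cobracket, have \emph{type} $r$.

\section{Untwisted cohomologies}

The twisted case will be reduced to the untwisted one over $\K$. For split algebras the next result follows from \cite{PS}.

\begin{prop}\label{prop:untw}
If $R$ has type $r$ and is defined over $\F$, then $R=r(p)$ for a frame with $\sigma(e_i)=e_{\sigma*i}$ and $\sigma(f_i)=f_{\sigma*i}$ for all $\sigma\in\cG$. Structures of discriminant $1$ and type $r$ exist if and only if $\g$ is quasi-split, the $*$-action preserves the triple, and $\sigma(r_{ij})=r_{\sigma*i,\sigma*j}$. They then form one gauge class.
\end{prop}

\begin{proof}
Write $R=r(p)$. By Lemma \ref{lem:rigid}, $\n^\pm$, $\h$ and $\tau_-$ are defined over $\F$. Hence $\cG$ permutes the lines $\Fb f_i$ according to the $*$-action and preserves the triple. By Hilbert's Theorem 90 we can rescale the $f_i$ with $i\notin\Gamma_2$ so that $\cG$ permutes them. Extend this rescaling to be constant on strings. Since $f_{\tau i}=\tau_-f_i$, the group $\cG$ now permutes all the $f_i$, and hence all the $e_i$. This proves the first claim and the necessity of the conditions.

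Conversely, a quasi-split algebra has frames permuted by $\cG$, again by Theorem 90, and the conditions make $r(p)$ rational for any of them. The unique element of $G(\Fb)$ carrying one such frame to another is fixed by $\cG$.
\end{proof}

\section{Twisted cohomologies}

From now on $d$ is not a square, $\K=\F(\sqrt d)$ and $\cG_\K=\ker\chi$. A bar denotes conjugation of $\K/\F$.

\begin{defn}
The \emph{twisted Belavin--Drinfeld cohomology} $\HBD(\g,r)$ is the set of gauge classes of Lie bialgebra structures on $\g$ of discriminant $d$ and type $r$.
\end{defn}

In \cite{SP} this set is described by cocycles $X$, where $R=(\mathrm{Ad}_X\otimes\mathrm{Ad}_X)(r)$.

We use the following modified action of $\cG$ on $\Gamma$:
\[
\sigma i=\sigma*i\ \text{ if }\chi(\sigma)=1,\qquad \sigma i=s(\sigma*i)\ \text{ if }\chi(\sigma)=-1.
\]
For a finite $\cG$-set $X$, let $E_X$ be the \'etale algebra of $\cG$-equivariant functions $X\to\Fb$. Then $E_X\otimes\K$ is the algebra of $\cG_\K$-equivariant functions, and $\bar u_{\sigma x}=\sigma(u_x)$ when $\chi(\sigma)=-1$. Put
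\[
\cA(X)=E_X^*/\{u\bar u:\ u\in(E_X\otimes\K)^*\}.
\]
This group has one factor for each orbit. If $\F_x$ is the fixed field of the stabilizer of $x$, the factor is $\F_x^*/N_{\F_x\K/\F_x}(\F_x\K)^*$, which is trivial when $\K\subset\F_x$.

\begin{defn}
A frame is \emph{adapted}, with \emph{parameter} $b\in E_\Gamma^*$, if
\begin{equation}\label{eq:adapted}
\begin{aligned}
\sigma(e_i)&=e_{\sigma i}, & \sigma(f_i)&=f_{\sigma i} &&\text{for }\chi(\sigma)=1,\\
\sigma(e_i)&=b_{\sigma i}f_{\sigma i}, & \sigma(f_i)&=b_{\sigma i}^{-1}e_{\sigma i} &&\text{for }\chi(\sigma)=-1.
\end{aligned}
\end{equation}
We write $\cM(\g)\subset\cA(\Gamma)$ for the set of classes of parameters of adapted frames.
\end{defn}

Conversely, take any continuous action of $\cG$ on a Dynkin diagram $\Gamma$ and any $b\in E_\Gamma^*$. Then \eqref{eq:adapted} defines a semilinear action on the corresponding Lie algebra over $\Fb$. Its fixed points form an $\F$-form $\g(\Gamma,b)$, which has an adapted frame with parameter $b$.

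\begin{lem}\label{lem:frames}
(a) A frame is adapted if it satisfies the first line of \eqref{eq:adapted} and $\sigma(\n^+)=\n^-$ for $\chi(\sigma)=-1$.

Now let $p$ be adapted with parameter $b$.

(b) Its rescaling by $u$ is adapted if and only if $u\in(E_\Gamma\otimes\K)^*$. The new parameter is $bu\bar u$.

(c) An adapted frame has parameter $b$ if and only if it is $G(\F)$-conjugate to $p$.

(d) If $g\in G(\K)$ and $z=g^{-1}\bar g$ lies in $T$, then $gp$ is adapted with parameter $(b_i\alpha_i(z)^{-1})_{i\in\Gamma}$.
\end{lem}

\begin{proof}
(a) Fix $\sigma$ with $\chi(\sigma)=-1$. It interchanges $\n^+$ and $\n^-$. For the opposite Borel subalgebra the root $-\alpha_j$ has label $s(j)$. Hence the second line of \eqref{eq:adapted} holds for this $\sigma$ and some function $b$. By the first line it holds, with the same $b$, on the whole coset $\sigma\cG_\K$. If $\sigma'$ lies in this coset, the equality $\sigma'\sigma(e_i)=e_{\sigma'\sigma i}$ gives $\sigma'(b_{\sigma i})=b_{\sigma'\sigma i}$. The coset generates $\cG$, so $b\in E_\Gamma^*$.

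Parts (b) and (d) follow by substitution in \eqref{eq:adapted}. For (c), the element of $G(\Fb)$ carrying one adapted frame to another commutes with $\cG$ exactly when the parameters agree.
\end{proof}

\begin{defn}\label{def:comp}
We call $r$ \emph{compatible} if, for every $\sigma$ with $\chi(\sigma)=-1$,
\[
\sigma\Gamma_1=\Gamma_2,\qquad \sigma\tau=\tau^{-1}\sigma\ \text{ on }\Gamma_1,\qquad \sigma(r_{ij})=r_{\sigma j,\sigma i}.
\]
\end{defn}

For split algebras over $\mathbb{C}((\hbar))$ these conditions appear in \cite{KPS}. If $r$ is compatible, $\cG$ acts on $\Gamma/\tau$, and pulling back functions gives a homomorphism $\iota\colon\cA(\Gamma/\tau)\to\cA(\Gamma)$.

\begin{prop}\label{prop:param}
The set $\HBD(\g,r)$ is empty unless $r$ is compatible. If $r$ is compatible, it is in bijection with $\iota^{-1}(\cM(\g))$. The class of $b\in E_{\Gamma/\tau}^*$ corresponds to $\sqrt d\,\partial r(p)$, where $p$ is an adapted frame with parameter $b$.
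\end{prop}

\begin{proof}
Let $R$ have type $r$ and satisfy \eqref{eq:rat}. By Proposition \ref{prop:untw} over $\K$, we have $R=r(p)$ for a frame permuted by $\cG_\K$. If $\chi(\sigma)=-1$, then $\sigma R\sigma^{-1}=1-R$. So $\sigma$ interchanges the generalized eigenspaces for $0$ and $1$, and therefore $\n^+$ and $\n^-$. Thus $p$ is adapted.

Now let $p$ be any adapted frame, with parameter $b$. By \eqref{eq:BD} and \eqref{eq:tau}, $r(p)$ satisfies \eqref{eq:rat} if and only if $\sigma(r_0)=r_0^{21}$ and $\sigma\tau_-=\tau_+\sigma$ whenever $\chi(\sigma)=-1$. Since $\sigma(h_i)=-h_{\sigma i}$, the first equation is the last condition of Definition \ref{def:comp}. For the second, note that
\[
\tau_+\sigma(f_i)=b_{\sigma i}^{-1}\tau_+e_{\sigma i},\qquad
\sigma\tau_-(f_i)=\begin{cases}b_{\sigma\tau i}^{-1}e_{\sigma\tau i},& i\in\Gamma_1,\\ 0,& i\notin\Gamma_1.\end{cases}
\]
These agree for all $i$ exactly when the first two conditions hold and $b$ is constant on strings.

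So for compatible $r$ the structures of type $r$ come precisely from the adapted frames with parameter in $E_{\Gamma/\tau}^*$. By Lemma \ref{lem:frames}(b), every element of $E_{\Gamma/\tau}^*$ whose class in $\cA(\Gamma)$ lies in $\cM(\g)$ is such a parameter. By Lemmas \ref{lem:rigid} and \ref{lem:frames}(b),(c), two such frames give gauge equivalent structures if and only if their parameters differ by $u\bar u$ with $u\in(E_{\Gamma/\tau}\otimes\K)^*$.
\end{proof}

It remains to find $\cM(\g)$. Let $J$ be a $\cG$-orbit in $\Gamma$. Then $E_J$ is a field, and either the roots in $J$ are pairwise orthogonal or $J$ has type $A_2$. Let $b_J\in E_J^*$ be the restriction of $b$. We write $\pf{x_1,\dots,x_k}=\bigotimes_l\qf{1,-x_l}$, and $\tr_*\qf{x}$ for the quadratic form $y\mapsto\tr_{E_J/\F}(xy^2)$.

\begin{defn}\label{def:moves}
If the roots in $J$ are orthogonal, let $D_J(b)\subset E_J^*$ be the group of nonzero reduced norms of the quaternion algebra $(d,b_J)$ over $E_J$. If $J$ has type $A_2$ and $E_J=\F(\sqrt{d'})$, let $D_J(b)$ be the set of $t\in E_J^*$ such that
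\[
\pf{dd'}\otimes\bigl(\qf{N_{E_J/\F}\,t}\perp-\tr_*\qf{b_Jt}\bigr)\cong\pf{dd'}\otimes\bigl(\qf{1}\perp-\tr_*\qf{b_J}\bigr).
\]
An \emph{elementary move} at $J$ replaces $b$ by $b'$, where
\[
b_i'=b_i\prod_{j\in J}t_j^{\alpha_i(h_j)},\qquad t\in D_J(b).
\]
We denote by $\sim$ the equivalence relation on $\cA(\Gamma)$ generated by these moves.
\end{defn}

Let $p$ be adapted with parameter $b$. The $e_j,f_j$ with $j\in J$ generate a subalgebra defined over $\F$. Let $G_J$ be the simply connected $\F$-group with this Lie algebra; it maps to $G$. Let $T_J$ be its maximal torus determined by $p$. The map $t\mapsto z(t)=\prod_{j\in J}\alpha_j^\vee(t_j)^{-1}$ identifies $(E_J\otimes\K)^*$ with $T_J(\K)$, and $\overline{z(t)}=z(\bar t\,)^{-1}$.

\begin{lem}\label{lem:rankone}
One has $z(t)=g^{-1}\bar g$ for some $g\in G_J(\K)$ if and only if $t\in D_J(b)$.
\end{lem}

\begin{proof}
The equation forces $z(t)\overline{z(t)}=1$, that is, $t\in E_J^*$. If $\K$ embeds in $E_J$, then $D_J(b)=E_J^*$, every $t\in E_J^*$ is a norm $u\bar u$, and $g=z(u)^{-1}$ is a solution. So assume that $M=E_J\otimes\K$ is a field.

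\emph{Case 1. The roots in $J$ are orthogonal.} Then $G_J$ is the Weil restriction from $E_J$ of a group of rank one, and $G_J(\K)=SL(2,M)$. Let $g^*$ be the conjugate transpose for $M/E_J$ and put $a=\diag(1,-b_J^{-1})$. By \eqref{eq:adapted}, conjugation on $G_J(\K)$ is $\bar g=a^{-1}(g^*)^{-1}a$. Hence
\begin{equation}\label{eq:herm}
g^{-1}\bar g=(g^*ag)^{-1}a.
\end{equation}
Our equation becomes $g^*ag=a\diag(t,t^{-1})$. It is solvable in $GL(2,M)$ exactly when the hermitian form $a$ represents $t$, that is, when $t\in D_J(b)$. A solution has determinant of norm one, and dividing a column by the determinant gives a solution in $SL(2,M)$.

\emph{Case 2. $J=\{1,2\}$ has type $A_2$.} Put $L=\F(\sqrt{dd'})$, and let $\kappa$ generate $\Gal(M/L)$. Over $M$, identify $G_J$ with $SL(3)$ acting on a space with basis $v_1,v_2,v_3$. By \eqref{eq:adapted}, the generator of $\Gal(M/E_J)$ acts as in Case 1, with $a=\diag(-b_1,1,-b_2^{-1})$. The element $\kappa$ acts through the $\kappa$-semilinear involution
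\[
v_1\mapsto b_2v_3,\qquad v_2\mapsto v_2,\qquad v_3\mapsto b_1^{-1}v_1.
\]
The fixed vectors of this involution are $yv_1+xv_2+\kappa(y)b_2v_3$ with $y\in M$, $x\in L$. On them the hermitian form $a$ takes the values
\[
N_{L/\F}(x)-\tr_{E_J/\F}\bigl(b_JN_{M/E_J}(y)\bigr).
\]
Thus $G_J$ is the special unitary group of this hermitian form over $L$. The torus $T_J$ consists of the $w$ with $N_{M/E_J}(w)=1$, acting by $(y,x)\mapsto(wy,N_{M/L}(w)^{-1}x)$. The cocycle defined by $z(t)$ has class $t$ in $H^1(\F,T_J)=E_J^*/N_{M/E_J}M^*$. Twisting by it multiplies $b_J$ by $t$ and the first summand by $N_{E_J/\F}(t)$.

The determinant is surjective on rational points of the unitary group, so the map $H^1(\F,SU)\to H^1(\F,U)$ has trivial kernel. Hence the cocycle is trivial in $G_J$ if and only if the two hermitian forms are isometric. By Jacobson's theorem \cite[Ch.~10]{Sch} this means that the underlying quadratic forms are isometric, which is the condition $t\in D_J(b)$.
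\end{proof}

Call a Borel subgroup $B$ of $G_\K$, defined over $\K$, \emph{good} if it is opposite to $\bar B$. By Theorem 90 and Lemma \ref{lem:frames}(a), the good Borel subgroups are exactly those of adapted frames. By Lemma \ref{lem:frames}(b), each of them determines one element of $\cM(\g)$. Call two of them \emph{adjacent} if they lie in a common parabolic subgroup whose Levi type is a single $\cG_\K$-orbit in $\Gamma$.

\begin{lem}\label{lem:connected}
If $\g_\K$ is quasi-split, then good Borel subgroups exist, and any two are joined by a chain of adjacent good ones.
\end{lem}

\begin{proof}
Let $Y$ be the Weil restriction to $\F$ of the variety of Borel subgroups of $G_\K$. Over $\Fb$ it is the variety of pairs of Borel subgroups. The opposite pairs form a dense open $\F$-subvariety $Y^\circ$, whose $\F$-points are the good Borel subgroups. The restriction of a big cell is an open affine space in $Y$. So $Y(\F)$ is dense and $Y^\circ(\F)\neq\emptyset$.

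Fix a good $B$, with the torus $B\cap\bar B$. For a $\cG_\K$-orbit $I$, let $w_I$ be the longest element of the corresponding subgroup of the Weyl group, and let $n_I\in G(\K)$ represent it. Let $U_I$ be generated by the positive root groups supported on $I$. Choose a reduced expression $w_0=w_{I_1}\cdots w_{I_m}$ in the relative Weyl group; the absolute lengths then add up. For $u\in\prod_kU_{I_k}$ put
\[
x_k=u_1n_{I_1}\cdots u_kn_{I_k},\qquad B_k(u)=x_kBx_k^{-1},\qquad B_0(u)=B.
\]
The map $B_m$ is an isomorphism onto the big cell. Let $V$ be the Weil restriction of $\prod_kU_{I_k}$, an affine space over $\F$. Let $V_k\subset V$ be the preimage of $Y^\circ$ under $B_k$.

Each open set $V_k$ is non-empty. This is clear for $k=0$. Given $u\in V_{k-1}(\F)$, let $P$ be the parabolic subgroup of type $I_k$ containing $B_{k-1}(u)$. The restriction of $P/B_{k-1}(u)$ is an irreducible subvariety of $Y$, and it meets $Y^\circ$ at $B_{k-1}(u)$. As $u_k$ varies, $B_k(u)$ runs through a dense open part of this subvariety. So $V_k\ne\emptyset$.

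Consequently $O_B=B_m(\bigcap_kV_k)$ is dense and open in $Y$, and each of its $\F$-points is joined to $B$ by a chain. If $B'$ is another good Borel subgroup, $O_B\cap O_{B'}$ has an $\F$-point.
\end{proof}

\begin{thm}\label{thm:general}
Let $\g$ be an absolutely simple Lie algebra over $\F$. It carries a Lie bialgebra structure of discriminant $d$ if and only if $\g_\K$ is quasi-split. In that case it has an adapted frame, with parameter $b^0$ say, and $\cM(\g)$ is the equivalence class of $b^0$. Hence
\[
\HBD(\g,r)=\{\,b\in\cA(\Gamma/\tau):\ \iota(b)\sim b^0\,\}
\]
for every compatible $r$, and $\HBD(\g,r)$ is empty for all other $r$.
\end{thm}

\begin{proof}
A structure of discriminant $d$ gives an adapted frame, so $\g_\K$ is quasi-split. Conversely, if $\g_\K$ is quasi-split, adapted frames exist by Lemma \ref{lem:connected}. The Drinfeld--Jimbo $r$-matrix, with $\Gamma_1=\emptyset$ and $r_0=\Omega_0/2$, is always compatible. By Proposition \ref{prop:param}, it remains to show that $\cM(\g)$ is one equivalence class.

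\emph{Step 1.} Let $p$ be adapted with parameter $b$, and let $t\in D_J(b)$. Take $g$ as in Lemma \ref{lem:rankone}. By Lemma \ref{lem:frames}(d), $gp$ is adapted, and its parameter is the $b'$ of Definition \ref{def:moves}. Moreover $g\bar g^{-1}=gz(t^{-1})g^{-1}$, so Lemma \ref{lem:rankone} applied to $gp$ gives $t^{-1}\in D_J(b')$. This applies to every algebra $\g(\Gamma,b)$, so the inverse of any move is a move. Thus $\cM(\g)$ is a union of classes.

\emph{Step 2.} Let $B$ and $B'$ be adjacent good Borel subgroups, and let $p$ be an adapted frame for $B$. For a suitable $\cG$-orbit $J$ we have $B'=gBg^{-1}$ with $g\in G_J(\K)$, by conjugacy of rational Borel subgroups \cite{BT}. As $B'$ is good, the image of $g^{-1}\bar g$ lies in $B\bar B$. By the Bruhat decomposition, $g^{-1}\bar g$ lies in the corresponding open cell of $G_J$. So $g^{-1}\bar g=uzv$ uniquely, with $z\in T_J(\K)$ and with $u$, $v$ rational over $\K$ in the positive and negative unipotent subgroups of $G_J$.

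The element $g^{-1}\bar g$ is the inverse of its conjugate, so uniqueness gives $v=\bar u^{-1}$. Replacing $g$ by $gu$, we get $g^{-1}\bar g=z$. By Lemmas \ref{lem:frames}(d) and \ref{lem:rankone}, $gp$ is an adapted frame for $B'$ whose parameter is obtained from that of $p$ by a move. Lemma \ref{lem:connected} completes the proof.
\end{proof}

\section{Twisted cohomologies of split Lie algebras}

Let $\g$ be split. Then $\cG$ acts on $\Gamma$ through $\Gal(\K/\F)$, whose generator acts as $s$. Let $\Gamma^s$ be the subdiagram of fixed vertices. An orbit with two elements has $E_J\cong\K$. It contributes nothing to $\cA(\Gamma)$, and a move at it multiplies $b$ by a norm. Therefore $\cA(\Gamma)=\cA^{\Gamma^s}$, and $\sim$ is the equivalence relation of the diagram $\Gamma^s$ with trivial action.

For any diagram $\Delta$ with trivial action, a move at $j$ acts on $\cA^\Delta$ as follows:
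\begin{quote}
choose a nonzero value $t$ of $\pf{d,b_j}$, and multiply by $t$ each $b_i$ for which $\alpha_i(h_j)$ is odd.
\end{quote}
If $b_j=1$ in $\cA$, every $t\in\F^*$ is allowed. Let $\Sigma(\Delta)\subset\cA^\Delta$ be the class of $(1,\dots,1)$. Vertices are numbered as in \cite{Bou}.

\begin{lem}\label{lem:base}
If $\g$ is split, then $\cM(\g)=\Sigma(\Gamma^s)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:general}, it suffices to show that $\g(\Gamma,1)$ is split. Take a Chevalley basis of $\g$, and let $S$ be the automorphism interchanging $e_i$ and $f_{s(i)}$ for all $i$. Then $\g(\Gamma,1)=\{x\in\g_\K: S\bar x=x\}$. In type $A$, the map $S$ is conjugation by the antidiagonal permutation matrix, and the claim is Theorem 90 for $GL(n)$.

In the other types we use Kostant's cascade \cite{Ko}. It is obtained by taking the highest root, passing to the subdiagram orthogonal to it, and repeating in each component. Its roots $\beta$ are strongly orthogonal, and the product of their reflections is $w_0$. No component of type $A_{2l}$ is met, so all the Coxeter numbers involved are even, and each $\beta$ has odd height. Each $\beta$ is fixed by $s$. Outside type $A_{2l}$, a diagram automorphism acts trivially on the root spaces of fixed roots \cite[\S7.9]{Kac}.

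Now $S$ is the product of the diagram automorphism $s$, the Chevalley involution $e_\alpha\mapsto-e_{-\alpha}$, and the sign $(-1)^{\mathrm{ht}}$. Hence $Se_\beta=e_{-\beta}$, while $S=w_0$ on $\h$. The elements $e_\beta+e_{-\beta}$ and the subspace $\bigcap_\beta\ker\beta$ of the split Cartan subalgebra therefore lie in $\g(\Gamma,1)$. They commute, they are diagonalizable with eigenvalues in $\F$, and their span has dimension equal to the rank. So $\g(\Gamma,1)$ is split.
\end{proof}

To compute $\Sigma(\Delta)$ we use hermitian forms over $\K/\F$. Write $[a_1,\dots,a_m]$ for a diagonal hermitian form $\varphi$; the entries matter only in $\cA$. Its underlying quadratic form is $q_\varphi=\pf{d}\otimes\qf{a_1,\dots,a_m}$. Let $I$ now denote the fundamental ideal of the Witt ring of $\F$. We need the following classical results \cite[Ch.~10]{Sch}, \cite[Ch.~X]{Lam}.
\begin{itemize}
\item[(Q1)] Hermitian forms are isometric, isotropic or hyperbolic if and only if their underlying quadratic forms are (Jacobson).
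\item[(Q2)] A form in $I^n$ of dimension less than $2^n$ is hyperbolic. One of dimension $2^n$ which represents $1$ is a Pfister form (Arason--Pfister).
\item[(Q3)] Let $\pi$ be a Pfister form. Its nonzero values are similarity factors, and $\pi\otimes\pf{y}$ is hyperbolic if and only if $\pi$ represents $y$. If $\pi$ contains $\pf{d}$, it is the product of $\pf{d}$ and a Pfister form. If $\pi$ is anisotropic, an anisotropic form which becomes hyperbolic over the function field $\F(\pi)$ is a multiple of $\pi$.
\end{itemize}
For $x,y\in\cA$, let $\{x,y\}$ be the class of $\pf{d,x,y}$ in $I^3/I^4$. It corresponds to the cup product $(d)\cup(x)\cup(y)$ in $H^3(\F,\mathbb{Z}/2)$. We also put
\[
\eta(x_1,\dots,x_k)=[\,1,\ -x_1,\ x_1x_2,\ \dots,\ (-1)^kx_1\cdots x_k\,].
\]
Let $Q$ be the root lattice of $\Delta$ and $W$ its Weyl group. We identify $b\in\cA^\Delta$ with the homomorphism $c\colon Q\to\cA$ given by $c(\alpha_i)=-b_i$.

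\begin{lem}\label{lem:tools}
(a) One has $c\circ w\sim c$ for all $w\in W$.

(b) Let $\beta_1,\dots,\beta_{m-1}$ be a base of a closed subsystem of type $A_{m-1}$, and let $c(\beta_k)=a_k/a_{k+1}$. If $[a_1,\dots,a_m]\cong[a_1',\dots,a_m']$, then $c\sim c'$, where
\[
c'(\alpha)=c(\alpha)\prod_kt_k^{\alpha(h_{\beta_k})},\qquad t_k=\prod_{l\le k}a_l'/a_l.
\]
\end{lem}

\begin{proof}
Lift $b$ and $c$ to $\F^*$, and work in $\g(\Delta,b)$. By Theorem \ref{thm:general} it suffices to exhibit adapted frames with the required parameters. Extend the given frame to a Chevalley basis. Conjugation sends $e_\alpha$ to $-c(\alpha)e_{-\alpha}$, because it does so on generators. The frame $(e_{w\alpha_i},e_{-w\alpha_i})$ proves (a).

For (b), choose representatives with $c(\beta_k)=a_k/a_{k+1}$ and $\prod a_l=\prod a_l'$ in $\F^*$, and let $a$, $a'$ be the corresponding diagonal matrices. The $e_{\pm\beta_k}$ define a homomorphism from $SL(m,\K)$ to the adjoint group, and \eqref{eq:herm} holds for it. As in Case 1 of Lemma \ref{lem:rankone}, there is $g\in SL(m,\K)$ with $g^*ag=a'$. Then $g^{-1}\bar g=\prod_k\beta_k^\vee(t_k)^{-1}$, and Lemma \ref{lem:frames}(d) applies.
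\end{proof}

In each system of coordinates used below, part (b) simply replaces $(a_l)$ by $(a_l')$. The next lemma is well known.

\begin{lem}\label{lem:twelve}
A $12$-dimensional quadratic form $q$ which is congruent modulo $I^4$ to a $3$-fold Pfister form $\pi$ is isotropic.
\end{lem}

\begin{proof}
If $\pi$ is hyperbolic, apply (Q2). Otherwise (Q2) shows that $q$ is hyperbolic over $\F(\pi)$. If $q$ were anisotropic, its dimension would be divisible by $8$, by (Q3).
\end{proof}

We start with the hardest type. For $b\in\cA^8$ define a hermitian form of rank $9$ and an element of $I^3/I^4$ by
\begin{align}
\Theta_b={}&b_2b_3[1,-b_1]\perp b_1b_2[1,-b_4]\perp b_1b_2b_4b_5[1,-b_6]\notag\\
&\perp b_1b_2b_4b_5b_6b_7[1,-b_8]\perp[b_1b_4b_6b_8],\label{eq:Theta}\\
\omega(b)={}&\{b_1,b_2b_3\}+\{b_4,b_2\}+\{b_6,b_2b_5\}+\{b_8,b_2b_5b_7\}.\notag
\end{align}

\begin{prop}\label{prop:E8}
One has $b\in\Sigma(E_8)$ if and only if $\omega(b)=0$ and $\Theta_b$ is isotropic.
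\end{prop}

\begin{proof}
Take vectors $\varepsilon_1,\dots,\varepsilon_9$ with sum $0$ and $(\varepsilon_i,\varepsilon_j)=\delta_{ij}-\frac19$. The roots of $E_8$ are $\varepsilon_i-\varepsilon_j$ and $\pm(\varepsilon_i+\varepsilon_j+\varepsilon_k)$, with distinct indices. A base is
\[
\alpha_1=\varepsilon_1-\varepsilon_2,\qquad \alpha_2=-(\varepsilon_1+\varepsilon_2+\varepsilon_3),\qquad \alpha_k=\varepsilon_{k-1}-\varepsilon_k\quad(3\le k\le8).
\]
The group $\cA$ is killed by $2$. So $a_i=c(3\varepsilon_i)$ identifies $\mathrm{Hom}(Q,\cA)$ with the set of $a\in\cA^9$ with product $1$. We have $c(\varepsilon_i-\varepsilon_j)=a_ia_j$ and $c(\alpha_2)=a_1a_2a_3$. Solving the equations $c(\alpha_i)=-b_i$ shows that $a_1,\dots,a_9$ are the entries of \eqref{eq:Theta}, in the order written.

The identity $\pf{xy}=\pf{x}+x\pf{y}$ gives, in the Witt ring,
\begin{align*}
\qf{1}-\qf{a_1,\dots,a_9}={}&\pf{b_1,b_2b_3}+b_1\pf{b_4,b_2}\\
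&+b_1b_4\pf{b_6,b_2b_5}+b_1b_4b_6\pf{b_8,b_2b_5b_7}.
\end{align*}
Hence the conditions of the proposition are the following properties of the isometry class of $\Theta=[a_1,\dots,a_9]$:
\[
\text{(i)}\ \ \pf{d}-q_\Theta\in I^4,\qquad\qquad\text{(ii)}\ \ \Theta\text{ is isotropic}.
\]
They hold for $b=(1,\dots,1)$, where $\Theta$ is the sum of $[1]$ and a hyperbolic form.

\emph{Step 1. The set defined by (i) and (ii) is stable under $W$.} The group $W$ is generated by the permutations of the $\varepsilon_i$ and the reflection in $\alpha_2$. Write $\Theta=\varphi_1\perp\varphi_2$ with $\varphi_1=[a_1,a_2,a_3]$, and put $\lambda=a_1a_2a_3$. The product $(3\varepsilon_i,\alpha_2)$ equals $-2$ for $i\le3$ and $1$ for $i\ge4$. So the reflection replaces $\Theta$ by $\Theta'=\varphi_1\perp\lambda\varphi_2$.

Choose representatives $a_i\in\F^*$ with product $1$. The form $\qf{a_4,\dots,a_9}$ has signed discriminant $-\lambda$, so it is congruent to $\pf{-\lambda}$ modulo $I^2$. Since $\pf{\lambda,-\lambda}$ is hyperbolic,
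\[
q_\Theta-q_{\Theta'}=\pf{d,\lambda}\otimes\qf{a_4,\dots,a_9}\in I^4.
\]
Thus $\Theta'$ satisfies (i).

By (ii), the forms $\varphi_1$ and $-\varphi_2$ represent a common $t\in\F^*$. Write $\varphi_1\cong[x,y,t]$ and $\varphi_2\cong[-t]\perp\varphi_3$. Comparing determinants gives $\lambda=xyt$ in $\cA$. Therefore
\[
\Theta'\cong[x,y,-xy]\perp\psi,\qquad\text{where }\psi=[t]\perp\lambda\varphi_3\text{ has rank }6.
\]
Property (i) for $\Theta'$ says that $q_\psi\equiv\pf{d,x,y}$ modulo $I^4$. By Lemma \ref{lem:twelve} and (Q1), $\psi$ is isotropic. So $\Theta'$ satisfies (ii).

\emph{Step 2. The conditions are necessary.} A move at the vertex $1$ replaces $(a_1,a_2)$ by $(ta_1,ta_2)$, where $t$ is a value of $[1,a_1a_2]$. It does not change the isometry class of $\Theta$. Suppose that $c'$ is obtained from $c$ by a move at $j$, and choose $w\in W$ with $w\alpha_1=\alpha_j$. Then $c'\circ w$ is obtained from $c\circ w$ by a move at $1$. By Step 1, all moves preserve the set defined by (i) and (ii).

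\emph{Step 3. The conditions are sufficient.} By (ii), $\Theta\cong[1]\perp-\varphi$, where $\varphi$ has rank $8$ and represents $1$. By (i), $q_\varphi\in I^4$. By (Q2), $q_\varphi$ is a Pfister form, and it contains $\pf d$. By (Q3) and (Q1), $\varphi\cong[1,x_1]\otimes[1,x_2]\otimes[1,x_3]$ for some $x_k\in\F^*$. Label the first eight coordinates by $v\in(\mathbb{Z}/2)^3$. By Lemma \ref{lem:tools}(b), applied to the subsystem $A_8$, we may assume that
\[
a_v=-x_1^{v_1}x_2^{v_2}x_3^{v_3},\qquad a_9=1.
\]
Thus $c=(-1)^{\ell_0}x_1^{\ell_1}x_2^{\ell_2}x_3^{\ell_3}$ with $\ell_k\in\mathrm{Hom}(Q,\mathbb{Z}/2)$. In our coordinates this space consists of the vectors of even weight in $(\mathbb{Z}/2)^9$. The vectors $\ell_0,\dots,\ell_3$ are the functions $1,v_1,v_2,v_3$, extended by $0$ in the ninth place.

Since $Q$ is unimodular, the same space is $Q/2Q$, with the nondegenerate quadratic form $(x,x)/2$ modulo $2$. A vector of weight $2k$ is the class of a sum of $k$ orthogonal roots $\varepsilon_i-\varepsilon_j$, so the form takes the value $k$ on it. The group $W$ maps onto the orthogonal group of this form \cite[Ch.~VI, \S4, Exercise 1]{Bou}.

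An affine function on $(\mathbb{Z}/2)^3$ has weight $0$, $4$ or $8$. So the $\ell_k$ form a basis of a totally singular subspace. By Witt's extension theorem, which holds in characteristic $2$ \cite[\S8]{EKM}, some $w\in W$ interchanges $\ell_0$ and $\ell_1$ and fixes $\ell_2$ and $\ell_3$. By Lemma \ref{lem:tools}(a), we may therefore assume that
\[
a_v=(-1)^{v_1}x_1x_2^{v_2}x_3^{v_3},\qquad a_9=1.
\]
Now $\Theta$ is the sum of $[1]$ and a hyperbolic form. By Lemma \ref{lem:tools}(b), $b\sim(1,\dots,1)$.
\end{proof}

\begin{thm}\label{thm:split}
Let $\g$ be a split simple Lie algebra over $\F$. The set $\HBD(\g,r)$ is non-empty if and only if
\[
s(\Gamma_1)=\Gamma_2,\qquad s\tau=\tau^{-1}s,\qquad r_{ij}\in\K,\qquad \overline{r_{ij}}=r_{s(j),s(i)}.
\]
In that case, let $str$ be the number of $s$-stable strings with an even number of elements. Then
\[
\HBD(\g,r)=\cA^{\,str}\times\Sigma,
\]
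where $\Sigma$ is the set of $b\in\cA^{\Gamma^s}$ satisfying the following condition.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Type & $\Gamma^s$ & Condition\\ \hline
$A_{2m}$ & $\emptyset$ & none\\
$A_{2m-1}$ & $m$ & $b_m=1$\\
$B_n$, $n$ even & $\Gamma$ & $\eta(b_1,\dots,b_{n-1})$ is hyperbolic\\
$B_n$, $n$ odd & $\Gamma$ & $\eta(b_1,\dots,b_n)$ is hyperbolic\\
$C_n$ & $\Gamma$ & $b_n=1$\\
$D_n$, $n$ even & $\Gamma$ & $b_{n-1}=b_n$ and $\eta(b_1,\dots,b_{n-1})$ is hyperbolic\\
$D_n$, $n$ odd & $1,\dots,n-2$ & $\eta(b_1,\dots,b_{n-2})$ is hyperbolic\\
$G_2$, $F_4$ & $\Gamma$ & $\{b_1,b_2\}=0$\\
$E_6$ & $2,4$ & $\{b_2,b_4\}=0$\\
$E_7$ & $\Gamma$ & $b_2b_5b_7=1$ and $\{b_1,b_2b_3\}+\{b_2,b_4\}+\{b_6,b_7\}=0$\\
$E_8$ & $\Gamma$ & $\omega(b)=0$ and $\Theta_b$ is isotropic\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The displayed conditions on $r$ say that it is compatible. The group $\cA(\Gamma/\tau)$ has one factor $\cA$ for each $s$-stable string, and $s$ reverses the order of such a string. So the string contains one vertex of $\Gamma^s$ if it has an odd number of elements, and none otherwise. Every vertex of $\Gamma^s$ lies in a stable string. Thus $\cA(\Gamma/\tau)=\cA^{\,str}\times\cA^{\Gamma^s}$, and $\iota$ is the second projection. By Proposition \ref{prop:param} and Lemma \ref{lem:base}, it remains to check that the table describes $\Sigma(\Gamma^s)$. Type $E_8$ is Proposition \ref{prop:E8}.

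\emph{Step 1. Types $A$ and $D$.} Consider $\Delta=A_{l-1}$ with trivial action. Write $c(\alpha_k)=a_k/a_{k+1}$, so that $[a_1,\dots,a_l]$ is a multiple of $\eta(b_1,\dots,b_{l-1})$. A move at $k$ multiplies $a_k$ and $a_{k+1}$ by a value of $[1,a_ka_{k+1}]$, which preserves the isometry class. Together with Lemma \ref{lem:tools}(b), this shows that $b\sim b'$ if and only if $\eta(b)$ and $\eta(b')$ are similar. For even $l$, the set $\Sigma(A_{l-1})$ is therefore defined by the hyperbolicity of $\eta(b)$.

This settles type $A$, where $\Gamma^s$ is empty or a point, and type $D_n$ with $n$ odd, where $\Gamma^s=A_{n-2}$. In type $D_n$ with $n$ even, all moves preserve $b_{n-1}b_n$. When $b_{n-1}=b_n$, the moves at $n-1$ and $n$ have the same effect, and we are reduced to $A_{n-1}$.

\emph{Step 2. Type $B_n$.} Put $a_i=c(\varepsilon_i)$, where the $\varepsilon_i$ are the positive short roots. A move at $n$ does nothing, and the other moves act as in Step 1. By Lemma \ref{lem:tools}(b), equivalence is the same as isometry of the forms $[a_1,\dots,a_n]$. For $b=(1,\dots,1)$ we have $a_i=(-1)^{n-i+1}$. So for even $n$ the condition is that $[a_1,\dots,a_n]$ be hyperbolic. For odd $n$, by Witt cancellation, it is that $[a_1,\dots,a_n,1]$ be hyperbolic. These forms are multiples of those in the table.

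\emph{Step 3. Type $C_n$.} No move changes $b_n$. Suppose $b_n=1$. Moves at $n,n-1,\dots,2$ make $b_{n-1},b_{n-2},\dots,b_1$ equal to $1$ in turn, each possibly spoiling an earlier coordinate. At the end $b_1=b_n=1$. Moves at $n,\dots,3$ then give $b_2=1$ without changing $b_1$, and so on.

\emph{Step 4. Types $G_2$, $E_6$ and $F_4$.} The diagrams $G_2$ and $A_2$ have the same moves: one coordinate is multiplied by a value of $\pf{d,x}$, where $x$ is the other coordinate. By (Q3) they preserve $\{b_1,b_2\}$. If this symbol vanishes, then $\pf{d,b_1}$ represents $b_2$, by (Q2) and (Q3). A move at $1$ gives $b_2=1$, and then a move at $2$ gives $b_1=1$. This settles $G_2$, and also $E_6$, where $\Gamma^s=A_2$.

In type $F_4$ the moves at $3$ and $4$ do not change $b_1$ or $b_2$, so $\{b_1,b_2\}$ is again invariant. If it vanishes, we first make $b_2=1$. Moves at $2$ and $3$ then give $b_4=1$. A move at $2$ gives $b_1=1$, and finally a move at $4$ gives $b_3=1$.

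\emph{Step 5. Type $E_7$.} Only the moves at $4$ and $6$ affect $b_2,b_5,b_7$, and each multiplies two of them by $t$. So $b_2b_5b_7$ is invariant. Assume that it equals $1$, and extend $b$ to $\tilde b\in\cA^8$ by $\tilde b_8=1$. The highest root of $E_8$ is
\[
\theta=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7+2\alpha_8.
\]
After lifting $c$ to $\F^*$, we therefore have $-c(\theta)=u\bar u$ for some $u\in\K^*$. The element $x=u^{-1}e_\theta+ue_{-\theta}$ lies in $\g(E_8,\tilde b)$. It is conjugate to $h_\theta$ over $\Fb$, so it is diagonalizable with integer eigenvalues, and its centralizer is $\F x\oplus\g(E_7,b)$. Maximal split toral subalgebras are conjugate, and one of them contains $x$. Hence $\g(E_8,\tilde b)$ is split if and only if $\g(E_7,b)$ is.

By Lemma \ref{lem:base}, this means that $b\in\Sigma(E_7)$ if and only if $\tilde b\in\Sigma(E_8)$. The form $\Theta_{\tilde b}$ is isotropic because $\tilde b_8=1$, and $\omega(\tilde b)$ is the sum in the table. Proposition \ref{prop:E8} completes the proof.
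\end{proof}

\begin{rem}
In type $A$ we recover \eqref{eq:SP}. The condition on $(r_{ij})$ does not appear in the statement in \cite{SP}, but it is needed for the set to be non-empty. When $s=1$, compatibility forces $\Gamma_1=\emptyset$, so $str=0$.
\end{rem}

\begin{rem}\label{rem:known}
The table is a splitting criterion for the algebras $\g(\Gamma,b)$. Read in this way, the rows $G_2$ and $F_4$ are the familiar criteria in terms of an octonion algebra; see \cite{Ch} for $F_4$. The rows $E_6$ and $E_7$ are explicit counterparts of Garibaldi's theorem on the kernel of the Rost invariant \cite{G1}. In type $E_8$ that invariant does not detect the split form. The sufficiency in Proposition \ref{prop:E8} parallels the results on isotropic groups in \cite[\S12]{G2}. The isotropy condition plays the part of Semenov's invariant of degree $5$ \cite{Se}, which detects splitting by extensions of odd degree. None of these results is used above.
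\end{rem}

\begin{ex}
Let $\F=\mathbb{R}$ and $d=-1$. Then $\cA=\{\pm1\}$, and $\{x,y\}\ne0$ only for $x=y=-1$. With $m=\lfloor n/2\rfloor$, the size of $\Sigma$ is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccccccc}
A_n&B_n&C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
1&\binom nm&2^{n-1}&\frac12\binom{2m}{m}&3&12&3&36&135
\end{array}
\]
In type $E_8$ the equation $\omega(b)=0$ has $136$ solutions. The isotropy condition removes $b=(-1,\dots,-1)$, which belongs to the compact form. So this condition cannot be omitted.
\end{ex}

\begin{ex}
Let $\F=\mathbb{R}((\hbar))$ and $d=\hbar$. Again $\cA=\{\pm1\}$, and the forms $[1,\dots,1]$ are anisotropic, so the numbers are the same. Multiply $135$ representative cobrackets of type $E_8$ by a common large power of $\hbar$ and apply \cite{EK}. This gives $135$ pairwise non-isomorphic quantum groups over $\mathbb{R}$ which deform the enveloping algebra of the split form and belong to the same $r$-matrix. For $\F=\mathbb{C}((\hbar))$ the group $\cA$ is trivial, and there is a single class, as in \cite{PS}.
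\end{ex}

\section{The Brauer group and the dual Lie algebra}

For the Cremmer--Gervais $r$-matrix on $sl(3,\F)$, with $\Gamma_1=\{1\}$ and $\tau1=2$, the twisted structures are labelled by pairs $(d,b)$ with $b\in\cA$. Stolin and Pop \cite[Section 5]{SP} send such a structure to the Brauer class $P(d,b)$ of the quaternion algebra $(d,b)$. They ask how two structures with the same Brauer class are related. The answer comes from a general description of the dual Lie algebra.

Let $\g$ again be any absolutely simple Lie algebra, and let $r$ be compatible. Let $\cG$ act on $\Gamma_1$ by $i\mapsto\sigma i$ if $\chi(\sigma)=1$, and by $i\mapsto\sigma\tau i$ if $\chi(\sigma)=-1$. An element $b\in E_{\Gamma/\tau}^*$ restricts to an equivariant function on $\Gamma_1$. So \eqref{eq:adapted} defines a semisimple Lie algebra $\g(\Gamma_1,b)$.

\begin{thm}\label{thm:dual}
For the structure of type $r$ with parameter $b$, a Levi factor of the dual Lie algebra $\g^*$ is isomorphic to $\g(\Gamma_1,b)$.
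\end{thm}

\begin{proof}
Let $R=r(p)$ with $p$ adapted, and identify $\g^*$ with $\g$ by the Killing form. Up to an overall sign, $x\mapsto\sqrt d\,(Rx,(R-1)x)$ is the standard embedding of $\g^*_{\Fb}$ in the double $\g_{\Fb}\oplus\g_{\Fb}$ \cite{ES}. By \eqref{eq:rat} it is $\cG$-equivariant, if the elements with $\chi(\sigma)=-1$ act by $(x,y)\mapsto(\sigma y,\sigma x)$. By \eqref{eq:BD}, its image $\mathfrak{w}$ is the sum of
\[
\{(y,\tau_+y):y\in\n^+\},\qquad\{(\tau_-y,y):y\in\n^-\},\qquad\mathfrak{t}=\mathfrak{w}\cap(\h\oplus\h).
\]
The elements $e_i'=(e_{\tau i},e_i)$ and $f_i'=(f_{\tau i},f_i)$, $i\in\Gamma_1$, are Chevalley generators of a semisimple subalgebra $\mathfrak{l}\subset\mathfrak{w}$ of type $\Gamma_1$. The subspace $\mathfrak{u}=(\ker\tau_+,0)\oplus(0,\ker\tau_-)$ of $\mathfrak{w}$ is the nilradical of a parabolic subalgebra containing $\mathfrak{w}$. We have $\mathfrak{w}=\mathfrak{l}+\mathfrak{u}+\mathfrak{t}$.

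The bracket of an element of $\mathfrak{t}$ with $e_i'$ lies in $\mathfrak{w}\cap(\Fb e_{\tau i}\oplus\Fb e_i)=\Fb e_i'$, and similarly for $f_i'$. So $\mathfrak{l}+\mathfrak{u}$ is an ideal with abelian quotient, and $\mathfrak{l}$ is a Levi factor. The group $\cG_\K$ permutes its generators. If $\chi(\sigma)=-1$ and $k=\sigma\tau i$, then $\tau k=\sigma i$, and
\[
\sigma(e_i')=(b_{\sigma i}f_{\sigma i},\,b_{\sigma\tau i}f_{\sigma\tau i})=b_kf_k',\qquad\sigma(f_i')=b_k^{-1}e_k'.
\]
These are the relations defining $\g(\Gamma_1,b)$.
\end{proof}

\begin{cor}
Two twisted Cremmer--Gervais structures on $sl(3,\F)$ satisfy $P(d,b)=P(d',b')$ if and only if their dual Lie algebras have isomorphic Levi factors.
\end{cor}

\begin{proof}
In \cite{SP} a cocycle satisfies $X^{-1}\overline X=SC$, with $S$ the antidiagonal permutation matrix and $C$ diagonal, and its label is $\alpha_1(C)=\alpha_2(C)$. This is the parameter of the image of the standard frame under $X$, so the two labellings agree. By Theorem \ref{thm:dual} the Levi factor is $\g(A_1,b)$. Inside $sl(2,\K)$ it is generated by $\sqrt d\,h$ and $e+bf$. These matrices anticommute and have squares $d$ and $b$. So $\g(A_1,b)$ is the Lie algebra of pure quaternions of $(d,b)$, which determines that quaternion algebra up to isomorphism. Finally, Brauer equivalent quaternion algebras are isomorphic.
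\end{proof}

\end{document}
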